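\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\HC}{\mathcal{H}}
\newcommand{\un}{\underline}
\newcommand{\ot}{\otimes}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dual}[1]{\langle #1\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}

\title{Localizing the Hecke category by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Elias and Williamson that the
diagrammatic Hecke category admits a localization functor. The proof covers
unbalanced and non-faithful realizations. It needs neither a computer nor any
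formula for the coefficients of a Jones-Wenzl projector. The main point is that
a localized $2m$-valent vertex is a stochastic matrix, which turns the
Zamolodchikov relations into a calculation of a few mean values.
\end{abstract}

\maketitle

\section{Introduction}

The diagrammatic Hecke category of Elias and Williamson \cite{EW} is defined by
generators and relations. As with any presentation, one has to show that the
relations do not make it collapse. This is the job of the localization functor,
which replaces diagrams by matrices of rational functions. It is the reason
that double leaves are linearly independent, and it is the usual way to compute
in the category.

Elias and Williamson constructed this functor in \cite{EWloc}. Their formulas
are simple, but the proof that they respect the relations has two expensive
ingredients. The first is that the polynomial evaluation of a Jones-Wenzl
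projector is a product of roots. This is obtained in \cite[\S6]{EWloc} by
lifting idempotents to a power series ring, passing to its fraction field, and
quoting a recursive calculation from \cite{EDC}. The second is a computer
verification of the Zamolodchikov relations of types $A_3$ and $B_3$, which in
type $B_3$ compares two products of thirteen $512\times512$ matrices. A
verification by hand is mentioned in \cite[\S3.5]{EWloc}, without the details.

The purpose of this paper is to remove both ingredients. The pitchfork argument
of \cite[\S3.4]{EWloc} shows that, once all legs are bent down, the matrix
entries of the projector are all equal. We compute the entry to which only the
identity matching contributes, and the product of roots appears at once. It
follows that every column of a suitably normalized $2m$-valent vertex sums to
$1$. This gives two-color associativity in a few lines, as well as all the
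scalar identities needed for unbalanced realizations. It also lets us read a
sequence of braid moves as a Markov chain. We show that each side of a
Zamolodchikov relation forgets everything about its initial state except the
endpoint, and that at most one chain can do so.

\begin{remark}
The matrices below are those of \cite{EWloc}. The column sum identity
\eqref{eq:sum} is due to Abe \cite{Abe}, who derives it from a formula involving
two-colored quantum binomial coefficients, and who credits Kato with a geometric
proof for root systems. In type $A$, the Zamolodchikov relation goes back to
Elias and Khovanov \cite{EKh}, and Elias \cite{EThick} showed that its two sides
project to the top summand; our forgetfulness is a localized form of that
property. We describe galleries by points, lines and planes, as one does for
Bott-Samelson varieties \cite{Mag}. To our knowledge, the proofs given here of
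the product formula, of \eqref{eq:sum}, and of the relations of types $A_3$ and
$B_3$ are new.
\end{remark}

\subsection{The setting}

Let $(W,S)$ be a Coxeter system with a realization over a commutative domain
$\Bbbk$. Thus $W$ acts on a free $\Bbbk$-module $\mathfrak h^*$ by
$s(\lambda)=\lambda-\alpha_s^\vee(\lambda)\alpha_s$, where
$\alpha_s^\vee(\alpha_s)=2$. For $s\ne t$ the two-colored quantum numbers are
\[
[0]_s=0,\quad [1]_s=1,\quad [2]_s=-\alpha_s^\vee(\alpha_t),\quad
[k+1]_s=[2]_s[k]_t-[k-1]_s,
\]
and likewise with $s$ and $t$ exchanged. The definition of a realization
requires $[m]_s=[m]_t=0$ whenever $m=m_{st}$ is finite.

Let $R=\Sym(\mathfrak h^*)$, with fraction field $Q$. The category $\Omega_QW$
has an object $r_x$ for each $x\in W$. Its endomorphism ring is $Q$, and there
are no nonzero morphisms between distinct objects. The tensor product is
$r_x\ot r_y=r_{xy}$ on objects and $g\ot h=g\,x(h)$ on their endomorphisms. We
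write $(\Omega_QW)_\oplus$ for the additive envelope.

\subsection{The Hecke category and the main theorem}

Let $\HC$ be the monoidal category of \cite{EW}, generated by objects $B_s$ for
$s\in S$. For unbalanced realizations we use the presentation in
\cite[\S7]{EWloc}. Each relation will be recalled when we check it.

Our assumptions are those of \cite{EWloc}. In order that $\HC$ be defined, $W$
has no parabolic subgroup of type $H_3$, and for each finite $m=m_{st}$ the
two-colored Jones-Wenzl projectors on $m-1$ strands exist and are rotatable.
(Hazi \cite{HJW} has determined when this happens; we will not need his
criterion.) In order to divide by the simple roots, we assume that they are
nonzero. This is implicit in \cite{EWloc}; see also \cite{HReal}.

\begin{thm}[Elias-Williamson]\label{thm:main}
There is a monoidal functor $\Lambda\colon\HC\to(\Omega_QW)_\oplus$ with
$\Lambda(B_s)=r_{\id}\oplus r_s$, given on generating morphisms by the formulas
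of \S\ref{sec:def}.
\end{thm}

\begin{remark}
A relation for type $H_3$ was recently found, with computer assistance, by
Nechitailo \cite{Nech} and by Sandvik \cite{San}. It is not part of the theorem
of \cite{EWloc}, and we do not treat it.
\end{remark}

\subsection{Organization of the paper}

We define $\Lambda$ in \S\ref{sec:def}. The relations with at most two colors
are checked in \S\ref{sec:two}, and those with three colors in
\S\ref{sec:three}. Beyond the presentation of $\HC$, we use only the standard
graphical calculus of a Frobenius algebra object: its diagrams are invariant
under isotopy, and trees with the same boundary are equal.

\section{Definition of the functor}\label{sec:def}

\subsection{Definition on objects}

Let $\un w=(s_1,\dots,s_n)$ be a word in $S$. For a subexpression
$e\in\{0,1\}^n$ put $x_i=s_1^{e_1}\cdots s_i^{e_i}$. We call $(x_0,\dots,x_n)$
the \emph{gallery} of $e$ and $|e|=x_n$ its \emph{endpoint}, and we set
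\[
\zeta(e)=\prod_{i=1}^n x_{i-1}(\alpha_{s_i}),\qquad
\pi_{\un w}=\zeta(1,\dots,1),\qquad
\Lambda(B_{\un w})=\bigoplus_e r_{|e|}.
\]
We regard $\Lambda(B_{\un w})$ as a $Q$-vector space with a basis vector $[e]$
for each $e$. Morphisms are the linear maps which preserve endpoints, and
$[e]\ot g[f]=x(g)[ef]$ for $g\in Q$ and $x=|e|$. Entries of subexpressions are
added modulo $2$.

We also use the basis $\dual e=[e]/\zeta(e)$, which satisfies
$\dual e\ot\dual f=\dual{ef}$. If $\phi[e]=\sum_f\phi_{fe}[f]$, define the
\emph{adjoint} of $\phi$ by $\phi^*\dual f=\sum_e\phi_{fe}\dual e$. Taking
adjoints is an involution which reverses composition and preserves tensor
products. (Compare the formula for double leaves in \cite{San}.)

\subsection{Definition on one-color morphisms}

A polynomial is sent to the corresponding endomorphism of $r_{\id}$. The dot
$\mathbf 1\to B_s$ and the trivalent vertex $B_sB_s\to B_s$ are sent to
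\[
\eta[\emptyset]=[0],\qquad \mu[ij]=[i+j].
\]
Their upside-down versions are sent to the adjoints
\[
\eta^*[0]=\alpha_s[\emptyset],\qquad \eta^*[1]=0,\qquad
\mu^*[k]=\sum_{i+j=k}\frac{(-1)^i}{\alpha_s}[ij].
\]
In particular the cup $\mu^*\eta$ sends $[\emptyset]$ to
\begin{equation}\label{eq:cup}
\sum_i\,[i]\ot\dual i=\sum_i(-1)^i\dual i\ot[i].
\end{equation}

\subsection{Definition on two-color morphisms}

\begin{defn}
A morphism $K\colon\Lambda(B_{\un w})\to\Lambda(B_{\un w'})$ is \emph{constant
with value $g\in Q$} if
\[
K[e]=g\sum_{|f|=|e|}\dual f\qquad\text{for all }e.
\]
\end{defn}

Suppose that $m=m_{st}$ is finite, and write $\pi_{s,t}=\pi_{\un w}$ for the
alternating word $\un w=(s,t,\dots)$ of length $m$. The $2m$-valent vertex of
$\HC$ comes in two versions, shaded $s$ and $t$, which coincide when $m$ is even
or the realization is balanced. We send the $s$-shaded vertex, in either
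direction, to the constant morphism with value $\pi_{s,t}$. Corollary
\ref{cor:sum} will show that this is unambiguous when the two versions coincide.

\section{Checking the one- and two-color relations}\label{sec:two}

\subsection{One-color}

Clearly $\mu$ is associative with unit $\eta$, and
\[
(\mu\ot1)(1\ot\mu^*)[kl]=\sum_{i+j=l}\frac{(-1)^{k+i}}{\alpha_s}[k+i,j]
=\mu^*\mu[kl].
\]
These identities and their adjoints say that $\Lambda(B_s)$ is a Frobenius
algebra. The needle relation $\mu\mu^*=0$ and the barbell relation
$\eta^*\eta=\alpha_s$ are immediate. Both sides of the polynomial forcing
relation
\[
g\ot1-1\ot s(g)=\frac{g-s(g)}{\alpha_s}\,\eta\eta^*
\]
multiply $[0]$ by $g-s(g)$ and kill $[1]$. So all one-color relations hold.

We may now use cups and caps to bend an outermost strand from the source of a
morphism to its target, or back. These two operations are mutually inverse.

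\begin{lem}\label{lem:bend}
Let $K$ be constant with value $g$. The following are also constant with
value $g$:
\begin{enumerate}
\item $K^*$, and $K$ precomposed with $\eta$ or $\mu$ in any position;
\item $K$ with a strand bent on the right;
\item $K$ with an $s$-colored strand bent on the left, provided $s(g)=-g$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the definitions. For the rest it is enough to bend a strand
upwards. By \eqref{eq:cup}, the resulting morphisms send $[e]$ to
\[
\sum_iK[ei]\ot\dual i=\sum_{|fi|=|e|}g\,\dual{fi},\qquad
\sum_i(-1)^i\dual i\ot K[ie]=\sum_{|if|=|e|}(-1)^is^i(g)\dual{if}
\]
respectively.
\end{proof}

\subsection{The Jones-Wenzl projector}

Fix $s\ne t$ with $m=m_{st}$ finite, and let $(s_1,s_2,\dots)=(s,t,\dots)$. The
projector $JW$ is a linear combination of crossingless matchings of $m-1$ bottom
and $m-1$ top points. Regions are colored alternately, beginning with $s$ on the
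left, and a $t$-colored disk in an $s$-colored region has value
$\alpha_s^\vee(\alpha_t)$. By definition, the identity has coefficient $1$ in
$JW$, and $JW$ is killed by joining two adjacent bottom points or two adjacent
top points. Rotatability says that it is also killed by joining the rightmost
top and bottom points. So, if we bend the top points down to the right, then
\emph{every} cup placed below $JW$ kills it.

A matching becomes a Soergel diagram as follows \cite{EDC}. Put legs on the
boundary intervals, and join the legs in each region by a tree of the color of
that region. From $JW$ we get three morphisms, which we identify with their
images under $\Lambda$:
\begin{itemize}
\item $J$, with one leg on each of the $2m-2$ intervals, all pointing down;
\item $J'\colon B_{s_1}\cdots B_{s_{2m-1}}\to\mathbf 1$, in which the left
interval carries two legs, the first and the last;
\item the endomorphism $J''$ of $B_{s_1}\cdots B_{s_m}$, in which the left and
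right intervals each carry two legs.
\end{itemize}
A cup becomes a \emph{pitchfork} $\Psi=(1\ot\eta\ot1)\mu^*$, and a cap becomes
$\Psi^*$. When the outer color is $s$, we have
\begin{equation}\label{eq:fork}
\begin{gathered}
\Psi[k]=\alpha_s^{-1}\bigl([0,0,k]-[1,0,k+1]\bigr),\\
\Psi^*[i,0,j]=s^i(\alpha_t)[i+j],\qquad \Psi^*[i,1,j]=0.
\end{gathered}
\end{equation}
Placing a pitchfork below a diagram agrees with placing a cup below the
matching. Indeed, the pitchfork either joins two different trees, or it meets
$\Psi^*$ and gives the scalar $\Psi^*\Psi=\alpha_s^\vee(\alpha_t)$. Hence every
pitchfork kills $J'$.

\begin{prop}\label{prop:JW}
The morphisms $J$, $J'$ and $J''$ are constant with value $\pi_{s,t}$.
\end{prop}

\begin{proof}
Let $e$ be a subexpression of $(s_1,\dots,s_{2m-1})$ with $|e|=\id$. By
\eqref{eq:fork}, replacing three consecutive entries $(1,0,k+1)$ by $(0,0,k)$
changes neither $|e|$ nor $J'[e]$. It lowers $e$ lexicographically, so we may
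repeat until the ones in $e$ are consecutive. A nonempty alternating word of
length less than $2m$ is not the identity in $W$, so no ones remain. Thus $J'$
is constant.

To find its value, take $e=(1^{m-1},0,1^{m-1})$. By \eqref{eq:fork}, a matching
kills $[e]$ if it has an innermost cap around any leg other than the middle one.
The only other matching consists of nested caps. It is the identity matching,
and has coefficient $1$. Its successive caps act by
\[
[1^k,0,1^k]\mapsto s_1\cdots s_k(\alpha_{s_{k+1}})\,[1^{k-1},0,1^{k-1}],
\qquad k=m-1,\dots,1,
\]
and the final dot contributes $\alpha_{s_1}$. The product is $\pi_{s,t}$.

Now $J$ is $J'$ with a dot on its last leg. Bending the top of $J''$ down to the
right gives $J'$ precomposed with $\mu$ on the middle leg. So both are constant
with value $\pi_{s,t}$, by parts (1) and (2) of Lemma \ref{lem:bend}.
\end{proof}

Call a morphism \emph{stochastic} if each column of its matrix, in the bases
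$[e]$, sums to $1$. This property is preserved by composition and tensor
product.

\begin{cor}\label{cor:sum}
For each $x\in\langle s,t\rangle$, summing over subexpressions of
$(s_1,\dots,s_m)$ gives
\begin{equation}\label{eq:sum}
\sum_{|f|=x}\frac1{\zeta(f)}=\frac1{\pi_{s,t}}.
\end{equation}
Moreover $s(\pi_{s,t})=t(\pi_{s,t})=-\pi_{s,t}$ and
$\pi_{t,s}=[m-1]_s\pi_{s,t}$. If $m$ is even then $[m-1]_s=1$.
\end{cor}

\begin{proof}
Each non-identity term of $J''$ has a pitchfork on top, so its columns sum to
zero by \eqref{eq:fork}. Thus $J''$ is stochastic, which is \eqref{eq:sum}.

Changing the first entry of $f$ replaces $|f|$ by $s|f|$ and $\zeta(f)$ by
$-s(\zeta(f))$. So \eqref{eq:sum} gives $s(\pi_{s,t})=-\pi_{s,t}$. Next, $s$
carries the last $m-1$ factors of $\pi_{s,t}$ to the first $m-1$ factors of
$\pi_{t,s}$. By induction the $k$th factor of $\pi_{t,s}$ is
$[k]_t\alpha_t+[k-1]_s\alpha_s$, so the last is $[m-1]_s\alpha_s$. Hence
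\[
\pi_{t,s}=-[m-1]_s\,s(\pi_{s,t})=[m-1]_s\pi_{s,t}.
\]
By symmetry $t$ negates $\pi_{t,s}$, and therefore also $\pi_{s,t}$. Finally, if
$m$ is even, then
\[
\pi_{s,t}=s_m\cdots s_1(\pi_{s,t})
=\prod_{i=1}^m\bigl(-s_m\cdots s_{i+1}(\alpha_{s_i})\bigr)=\pi_{t,s}.\qedhere
\]
\end{proof}

\subsection{Two-color}

There are four relations.

\emph{Rescaling.} The $t$-shaded vertex is $[m-1]_s$ times the $s$-shaded one.
This holds by Corollary \ref{cor:sum}.

\emph{Cyclicity.} A rotation of the $s$-shaded vertex is again an $s$-shaded
vertex. This holds by Lemma \ref{lem:bend}, since $s$ and $t$ both negate
$\pi_{s,t}$. Consequently $\Lambda$ respects isotopy of all diagrams.

\emph{The Jones-Wenzl relation.} The $s$-shaded vertex with a dot on one leg
equals $J$ with a trivalent vertex on one leg, suitably rotated. Both sides are
constant with value $\pi_{s,t}$, by Proposition \ref{prop:JW} and Lemma
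\ref{lem:bend}.

\emph{Two-color associativity.} Let $G\colon B_sB_t\cdots\to B_tB_s\cdots$ be the
$t$-shaded vertex. The relation, between morphisms out of $B_sB_sB_t\cdots$, is
\[
G\,(\mu\ot1)=(1\ot\mu)(G\ot1)(1\ot G).
\]
The left side is constant with value $\pi_{t,s}$. Since $\zeta(f)$ does not
depend on the last entry of $f$, the map $1\ot\mu$ sends $\dual f\ot[k]$ to
$\dual{f'}$, where $f'$ is $f$ with $k$ added to its last entry. Hence
$(1\ot\mu)(G\ot1)$ is constant with value $\pi_{t,s}$ too. By \eqref{eq:sum},
$1\ot G$ is stochastic. A constant morphism precomposed with a stochastic one is
constant with the same value, so the relation holds.

\section{Checking the Zamolodchikov relations}\label{sec:three}

\subsection{The relations}\label{subsec:rels}

If $m_{su}=2$, then $s$ fixes $\alpha_u$ and $u$ fixes $\alpha_s$, so the
$4$-valent vertex is $[ij]\mapsto[ji]$. The relation of type $A_1\times I_2(m)$
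slides a vertex $G$ with colors $s,t$ across a strand whose color $u$ commutes
with both. Since $u$ fixes the entries of $G$, both sides send $[k]\ot[e]$ to
$G[e]\ot[k]$.

For the remaining relations we may take $S=\{a,b,c\}$, with $m_{ab}=3$,
$m_{ac}=2$, and $m_{bc}=3$ (type $A_3$) or $m_{bc}=4$ (type $B_3$). A \emph{rex
move} is the composite of the vertices along a sequence of braid moves between
reduced words for the longest element. Each relation equates two rex moves, in
which every vertex is shaded by the first color of its source.

One side of each relation is shown below. Each move is applied to the bracketed
subword, and commutations $ac\leftrightarrow ca$ are suppressed. Their placement
will turn out not to matter.
\begin{align}
A_3:\quad&(aba)cba\to ba(bcb)a\to bc(aba)c\to(bcb)abc\to cbcabc,\label{eq:A3}\\
B_3:\quad&(aba)cbcabc\to ba(bcbc)abc\to bacbc(bab)c\to bc(aba)cbca\label{eq:B3}\\
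&\quad\to bcba(bcbc)a\to(bcbc)abcba\to cbc(bab)cba\to cbcabacba.\notag
\end{align}
The \emph{mirror image} of a rex move is obtained by reversing every word. The
other side of the $A_3$ relation is the mirror image of \eqref{eq:A3}. The other
side of the $B_3$ relation is the mirror image of \eqref{eq:B3}, run backwards.
In \cite{EW} the $B_3$ relation is given as a picture. We show in
\S\ref{subsec:choice} that, up to rotation and commutations, the form above is
the only one it can have.

\subsection{Two reductions}

The \emph{standard realization} is defined over $\mathbb Q$ by
$\alpha_a=\varepsilon_1-\varepsilon_2$, $\alpha_b=\varepsilon_2-\varepsilon_3$,
and $\alpha_c=\varepsilon_3-\varepsilon_4$ in type $A_3$ or
$\alpha_c=\varepsilon_3$ in type $B_3$. Here $W$ acts by permutations or signed
permutations, and $\pi_{s,t}=\pi_{t,s}$ is the product of the positive roots of
$\langle s,t\rangle$. The usual Jones-Wenzl projectors exist and are rotatable
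over $\mathbb Q$, so \S\ref{sec:two} applies.

\begin{lem}\label{lem:standard}
If two rex moves have the same image under $\Lambda$ in the standard
realization, then they do in every realization.
\end{lem}

\begin{proof}
Shade every vertex by the first color of its target instead. By Corollary
\ref{cor:sum}, this multiplies a rex move $\un w\to\un w'$ by the scalar
$\pi_{\un w'}/\pi_{\un w}$, which is the same for both moves. All matrix entries
are now sums of products of ratios $x(\alpha_s)/y(\alpha_s)$ with $x,y\in W$.
These expressions do not depend on the realization, and are unchanged by
rescaling the simple roots.

We have $[2]_s[2]_t=[3]_s+1$. This is $1$ if $m_{st}=3$, and is $2$ if
$m_{st}=4$ by Corollary \ref{cor:sum}. So our Cartan matrix is a specialization
of a generic one over the domain
\[
A=\mathbb Z[\lambda,\lambda',\xi,\xi']/(\lambda\lambda'-1,\ \xi\xi'-m_{bc}+2).
\]
Let $V$ be the free $A$-module on the simple roots, with the reflections defined
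by this generic matrix. Over the fraction field of $A$, which has characteristic
zero, rescaling $\alpha_a$ and $\alpha_c$ makes the matrix standard. Hence $W$
acts on $V$, and the desired identity holds in $\Sym_A(V)$ with the roots
inverted. This ring maps equivariantly to $Q$, because roots are nonzero in $R$.
\end{proof}

From now on we work in the standard realization. By \eqref{eq:sum}, rex moves
are stochastic, and we read them as Markov chains on galleries. A braid move
replaces a stretch of the gallery by a stretch $(y_0,\dots,y_m)$ of the opposite
type $(t_1,\dots,t_m)$, having the same ends, with weight
\begin{equation}\label{eq:weight}
\frac{y_0(\pi_{t_1,t_2})}
{y_0(\alpha_{t_1})\,y_1(\alpha_{t_2})\cdots y_{m-1}(\alpha_{t_m})}.
\end{equation}
This rule is $W$-equivariant, so galleries may be allowed to start anywhere. We
speak of \emph{laws} and \emph{means} $\E$, although the weights lie in $Q$. Only
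finite sums are involved, and positivity plays no role.

\begin{defn}
A rex move is \emph{forgetful} if the law of the output gallery depends only on
the two ends of the input gallery.
\end{defn}

\begin{lem}\label{lem:forget}
Two forgetful rex moves with the same source and target have the same matrix. A
forgetful rex move remains forgetful when run backwards, or when replaced by its
mirror image.
\end{lem}

\begin{proof}
The vector $\sum_e\dual e$ is multiplicative under concatenation of words, and
each vertex preserves it by \eqref{eq:sum}. So a rex move $Z$ sends
$\sum_{|e|=x}\dual e$ to the nonzero vector $\sum_{|f|=x}\dual f$. If $Z$ is
forgetful, then $n_x=\sum_{|e|=x}1/\zeta(e)$ must be nonzero, and
\[
Z[e]=n_x^{-1}\sum_{|f|=x}\dual f\qquad\text{for }|e|=x.
\]
This determines $Z$. It also gives $Z^*[f]=n_x^{-1}\sum_{|e|=x}\dual e$ for
$|f|=x$, and $Z^*$ is $Z$ run backwards by Lemma \ref{lem:bend}(1). Finally,
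\eqref{eq:weight} is unchanged when the stretch is read from right to left: its
numerator and denominator each change sign once for every $i$ with
$y_i\ne y_{i-1}$.
\end{proof}

It remains to prove that \eqref{eq:A3} and \eqref{eq:B3} are forgetful.

\subsection{Points, lines and planes}

Write $x\in W$ as the tuple $(x\varepsilon_1,x\varepsilon_2,\dots)$. The sets of
its first one, two and three entries are its \emph{point}, \emph{line} and
\emph{plane}. This flag determines $x$. A step of type $a$, $b$ or $c$ can change
only the point, the line or the plane, respectively. In formulas, a set stands
for the sum of its elements. For example, if $p$ is a point of a line $L$, then
$L-p$ is its other point.

We record a gallery by its first flag and, for each letter, the point, line or
plane reached at that letter. A commutation only reorders this list. Any other
braid move discards $m-2$ members of the list and creates $m-2$ new ones.

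\begin{lem}\label{lem:local}
In each case below, the law of the new members depends only on the three given
members that are named.
\begin{enumerate}
\item A move $aba\to bab$ in a plane $P$, on a stretch from the point $p$ to the
point $q$, creates a line $L$ with $q\in L\subset P$. We have $\E(L-q)=p$.
\item A move $bab\to aba$ in a plane $P$, on a stretch from the line $L$ to the
line $L'$, creates a point $p\in L'$. We have $\E(p)=L+L'-P$.
\item In type $A_3$, a move $bcb\to cbc$ at a point $q$, on a stretch from the
line $L$ to the line $L'$, creates a plane $P\supset L'$. We have
$\E(P-L')=L-q$.
\item In type $B_3$, a move $bcbc\to cbcb$ at a point $q$, on a stretch from the
line $L$ to the plane $P$, creates a plane $P'$ and a line $L'$. We have
\[
\E(P'-L')=\E(L'-P)=L-q.
\]
For fixed $q,P,P',L'$, the weight of $(P',L')$ is a polynomial of degree at most
two in $L-q$.
\end{enumerate}
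\end{lem}

\begin{proof}
In (1), the first three entries along the new stretch are
\[
(p,*,*),\quad(p,*,v'),\quad(q,v,v'),\quad(q,*,*),
\]
where $P=\{q,v,v'\}$ and $v=L-q$. The numerator of \eqref{eq:weight} is
$y_0(\alpha_b)\,y_1(\alpha_a)\,(p-v')$, so the weight is
\[
\frac{p-v'}{v-v'}.
\]
An ordering $(v,v')$ of $P\setminus\{q\}$ fails to give a stretch exactly when
$v'=p$, and then this expression vanishes. Summing over both orderings gives
$\E(v)=p$. Part (2) is the same calculation with the three entries read from
right to left, which gives $\E(L'-p)=P-L$. Part (3) is the same calculation on
the last three entries.

In (4), the first four terms of the new stretch are
\[
(q,u,\pm u'),\quad(q,u,u'),\quad(q,v,z),\quad(q,v,v'),
\]
with $\{u,u'\}=\{v,z\}$ and $z=\pm v'$. Here $L=\{q,u\}$, $P'=\{q,v,z\}$,
$L'=\{q,v\}$ and $P=\{q,v,v'\}$. The weight is
\[
\frac{u(\pm u')(u^2-u'^2)}{(\pm u')(u-u')\,z\,(v-v')}
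=\frac{u(u+u')}{z(v-v')}
=\frac{u+v}{v-v'}\cdot\frac{u+z}{2z}.
\]
Given $q$ and $P$, there are two choices of $(v,v')$, and then two of $z$. A
choice fails to give a stretch exactly when $u\in\{-v,-z\}$, and then the last
expression vanishes. So that expression is always valid, and it is quadratic in
$u$. Summing over $z$ and then over $v$ gives $\E(z)=u$ and $\E(-v')=u$.
\end{proof}

Below, the input gallery is fixed. Its first flag is $(p_0,L_0,P_0)$ and its last
is $(p_*,L_*,P_*)$. We will use that the law of a variable with two given
possible values is determined by its mean.

\subsection{Type $A_3$}

\begin{prop}\label{prop:A3}
The rex move \eqref{eq:A3} is forgetful.
\end{prop}

\begin{proof}
Row $k$ of the table names the members present after $k$ moves.
\[
\begin{array}{c|l|l|l}
k&\text{word}&\text{members}&\text{new}\\ \hline
0&(aba)cba&p_1\,L_1\,p_2\,P_*\,L_*\,p_*&\\
1&ba(bcb)a&L_2\,p_2\,L_1\,P_*\,L_*\,p_*&L_2\\
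2&bc(aba)c&L_2\,P_1\,p_2\,L_*\,p_*\,P_*&P_1\\
3&(bcb)abc&L_2\,P_1\,L_3\,p_*\,L_*\,P_*&L_3\\
4&cbcabc&P_2\,L_3\,P_1\,p_*\,L_*\,P_*&P_2
\end{array}
\]
By Lemma \ref{lem:local}, $\E(P_1-L_*)=\E(L_2-p_2)=p_0$. Only two planes contain
$L_*$, so the law of $P_1$ depends only on the ends. The line $L_3$ is then drawn
using only $P_1,p_0,p_*$, and the plane $P_2$ using only $p_0,L_0,L_3$.
\end{proof}

\subsection{Type $B_3$}

\begin{prop}\label{prop:B3}
The rex move \eqref{eq:B3} is forgetful.
\end{prop}

\begin{proof}
This time the table is as follows.
\[
\begin{array}{c|l|l|l}
k&\text{word}&\text{members}&\text{new}\\ \hline
0&(aba)cbcabc&p_1\,L_1\,p_2\,P_1\,L_2\,P_2\,p_*\,L_*\,P_*&\\
1&ba(bcbc)abc&L_3\,p_2\,L_1\,P_1\,L_2\,P_2\,p_*\,L_*\,P_*&L_3\\
2&bacbc(bab)c&L_3\,p_2\,P_3\,L_4\,P_2\,L_2\,p_*\,L_*\,P_*&P_3,\ L_4\\
3&bc(aba)cbca&L_3\,P_3\,p_2\,L_4\,p_3\,P_2\,L_*\,P_*\,p_*&p_3\\
4&bcba(bcbc)a&L_3\,P_3\,L_5\,p_3\,L_4\,P_2\,L_*\,P_*\,p_*&L_5\\
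5&(bcbc)abcba&L_3\,P_3\,L_5\,P_4\,p_3\,L_6\,P_*\,L_*\,p_*&P_4,\ L_6\\
6&cbc(bab)cba&P_5\,L_7\,P_4\,L_5\,p_3\,L_6\,P_*\,L_*\,p_*&P_5,\ L_7\\
7&cbcabacba&P_5\,L_7\,P_4\,p_4\,L_6\,p_3\,P_*\,L_*\,p_*&p_4
\end{array}
\]
Move 6 uses only $p_0,L_0,P_4$, and move 7 uses only $P_4,L_7,L_6$. So it
suffices to show that the joint law of $(p_3,P_4,L_6)$ depends only on the ends.

Let $\E_k$ be the mean over move $k$, with the earlier outcomes held fixed, and
put $u=L_5-p_3$. Lemma \ref{lem:local} gives
\begin{equation}\label{eq:means}
\begin{aligned}
\E_1(L_3-p_2)&=p_0,&\qquad \E_2(P_3-L_4)&=\E_2(L_4-P_2)=L_3-p_2,\\
\E_3(p_3)&=L_4+L_*-P_2,& \E_4(u)&=p_0.
\end{aligned}
\end{equation}
Thus $\E(p_3)=L_*+p_0$. As $p_3$ is one of the two points of $L_*$, its law
depends only on the ends.

Fix a possible value $(q,P',L')$ of $(p_3,P_4,L_6)$, and let $\chi$ be the
indicator function of $q$. By Lemma \ref{lem:local}(4), the total weight of this
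value is $\E(\chi(p_3)F(u))$, where $F$ is a polynomial of degree at most two
which depends only on $q,P',L',P_*$. We will be done once we show that
\begin{equation}\label{eq:goal}
\E\bigl(\chi(p_3)F(u)\bigr)=F(p_0)\,\E\bigl(\chi(p_3)\bigr).
\end{equation}

After three moves, the two possible values of $u$ are the points of $P_3$ other
than $p_3$. These are $u'=P_3-L_4$ and $u''=L_4-p_3$. Write $F(X)$ as
$\kappa(X-u')(X-u'')$ plus a polynomial of degree at most one, where $\kappa$ is
the coefficient of $X^2$ in $F$. Since $\E_4(u)=p_0$, we get
\[
\E_4F(u)=F(p_0)-\kappa\Delta,\qquad \Delta=(p_0-u')(p_0-u'').
\]
Now $p_0\in L_3\subset P_3=\{p_3,u',u''\}$, so $\Delta=0$ unless $p_3=p_0$.
Therefore $\chi(p_3)\Delta=\chi(p_0)\Delta$, and \eqref{eq:goal} reduces to
$\E(\Delta)=0$. But $u'$ is already known after move 2, and by \eqref{eq:means}
we have $\E_3(u'')=P_2-L_*$, which is fixed by the input, and $\E(u')=p_0$. Hence
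\[
\E(\Delta)=(p_0-P_2+L_*)\,\E(p_0-u')=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The relations with at most two colors were checked in \S\ref{sec:two}, and those
of type $A_1\times I_2(m)$ in \S\ref{subsec:rels}. By Propositions \ref{prop:A3}
and \ref{prop:B3} and Lemma \ref{lem:forget}, the relations of types $A_3$ and
$B_3$ are preserved in the standard realization. By Lemma \ref{lem:standard} they
are preserved in general.
\end{proof}

\subsection{The choice of reduced expression}\label{subsec:choice}

We close by explaining why the $B_3$ relation must be the one in
\S\ref{subsec:rels}. Up to commutations, the reduced words for the longest
element form a cycle of length $14$, made of rows $0$ to $6$ of the last table
and their reversals. A Zamolodchikov relation equates the two halves of this
cycle, starting from some word. The two diagrams are dual to complementary
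hemispheres of the Coxeter complex. Moving the base chamber along their common
boundary rotates both diagrams and shifts the starting word cyclically. Since
$\Lambda$ respects isotopy, this does not affect whether the relation is
preserved.

Up to cyclic shifts and commutations, rows $0$ and $3$ and their reversals are
all $(abc)^3$, and the other ten words all agree with row $1$. So there is just
one other candidate for the relation, and it fails. Starting from row $1$, one
half of the cycle begins with move 2, which discards $L_1$ without using it. The
other half begins
\[
(bab)cbcabc\to abc(aba)cbc\to abcba(bcbc)\to abcbacbcb.
\]
By Lemma \ref{lem:local}, the line created by the third of these moves has mean
$P_*+L_0+L_1-P_0$. It survives the remaining four moves, just as $L_3$ survives
from row $1$ to row $5$. The inputs $000000000$ and $001010000$ differ only in
$L_1$, so one half of the cycle distinguishes them and the other does not.

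\end{document}
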